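\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\bI}{{\mathbf I}}
\newcommand{\bbR}{\mathbb{R}}
\DeclareMathOperator{\Exp}{{\mathbb E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}{Remark}

\begin{document}
\title{Rate-Distortion Region of $K$ User Gaussian Broadcast Channels with Information Embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper considers a $K$-user Gaussian broadcast channel whose transmitter modifies a known Gaussian state under a power constraint. Each receiver observes the modified state in noise, decodes a private message, and estimates the modified state. With all rates equal to zero, this is the asymptotic vector Witsenhausen problem with $K$ observers. We develop an outer bound that limits the correlation between the state and the modified state in terms of the entropy of the latter at all noise levels. The bound is proved by optimal transport along the heat flow. We use it to determine the entire tradeoff among power, the $K$ rates and the $K$ distortions, for every $K$ and all channel parameters. The optimal scheme is a layered dirty-paper code in which the layers are selected jointly and decoded successively. This result extends known characterizations for one receiver to any number of receivers.
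\end{abstract}

\section{Introduction}
In information embedding and in decentralized control, one agent modifies a random signal that other agents see only through noise. The modification costs power, and it can both carry messages and make the signal easier to estimate. If only a message matters, dirty-paper coding is optimal \cite{Costa83}. If only estimation matters, we obtain Witsenhausen's counterexample \cite{Wits}, whose long-vector version was studied in \cite{GS}. Grover, Wagner and Sahai \cite{GWS} combined the two requirements for one receiver. Building on \cite{SS}, they found the best rate under perfect recovery of the modified signal, and they approximated the general tradeoff within a constant factor. Choudhuri and Mitra \cite{CM} characterized the tradeoff for one receiver at zero rate.

With several receivers, less is known. Without estimation, the capacity region equals that of the state-free Gaussian broadcast channel \cite{KSS,Steinberg}. Without a state, superposition coding is optimal under mean-square error constraints at other noise levels \cite{BS}. Recovery of the \emph{original} state has also been studied \cite{SCCK,LC,KL}. To the best of our knowledge, the tradeoff for estimating the \emph{modified} state has not been determined for any $K\ge2$, even when all rates are zero.

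The converse techniques for such problems fall into three groups: the posterior-entropy type, the entropy-power type and the transport type. Bounds of the first type \cite{SCCK,GWS} limit what an output reveals about the state. They lose tightness when a receiver leaves a layer of the code undecoded, and a similar difficulty arises in broadcasting a source with mismatched bandwidth \cite{RFZ}. Bounds of the second type \cite{Bergmans,BS} compare different noise levels, but do not account for the power needed to modify the state. The third type is more recent \cite{PW,BWO}. Wu and Verd\'u \cite{WV} observed that, once the law of the modified state is fixed, the least power is a squared Wasserstein distance.

Our first goal is a bound that joins the last two types. We bound this Wasserstein distance from below by an integral of the entropy power over all noise levels. The infinitesimal step is a version of the dimension-dependent evolution inequality for the heat flow \cite{EKS}; see also \cite{BGG}. We give a direct proof of the form that we need.

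Our second goal is to evaluate this bound for $K$ receivers. Each receiver supplies one straight line lying above the entropy power. We show that the resulting integral depends only on the lower convex hull of a set of points in the plane, and that a layered code attains it. This gives the exact region. The contribution of this paper is the case $K\ge 2$.

Section \ref{sec:model} describes the model. Section \ref{sec:outer} develops the correlation bound, and Section \ref{sec:region} uses it to obtain the rate-distortion region. Section \ref{sec:conclude} contains concluding remarks.

\section{System Model}
\label{sec:model}

The state is $S\sim\calN(0,Q\bI)$ in $\bbR^n$, with $Q>0$. The messages $M_1,\ldots,M_K$ are uniform, have rates $R_1,\ldots,R_K\ge0$, and are independent of each other and of $S$. The transmitter knows $S$ and all the messages. It chooses an input $X\in\bbR^n$, possibly at random. The modified state and the outputs are
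\begin{equation}
\label{eq:channel}
U=S+X,\qquad Y_k=U+Z_k,\quad 1\le k\le K.
\end{equation}
The noise $Z_k\sim\calN(0,N_k\bI)$ is independent of the state, the messages and the input. We label the receivers from weakest to strongest, so that
\[
N_1\ge N_2\ge\cdots\ge N_K>0 .
\]
Receiver $k$ computes $\hat M_k$ and $\hat U_k$ from $Y_k$.

A tuple $(P,R_1,\ldots,R_K,D_1,\ldots,D_K)$ is achievable if there are codes with $n\to\infty$ such that, for all $k$, $\Pr(\hat M_k\ne M_k)\to0$ and
\[
\limsup\tfrac1n\Exp\|X\|^2\le P,\quad
\limsup\tfrac1n\Exp\|U-\hat U_k\|^2\le D_k .
\]
The rate-distortion region $\calR$ is the closure of the set of achievable tuples.

\subsection{Notation}
Logarithms are natural, $x_+=\max(x,0)$, and $M^k=(M_1,\ldots,M_k)$. For $U$ with finite second moment, we write
\[
v_0=\tfrac1n\Exp\|U\|^2,\qquad U_s=U+\sqrt s\,Z,
\]
where $Z\sim\calN(0,\bI)$ is independent of all other variables. For a finite-valued $W$ and $s>0$, define
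\begin{align*}
e_W(s)&=\frac1{2\pi e}\exp\Big(\frac2n h(U_s|W)\Big),\\
m_W(s)&=\frac1n\Exp\big\|U-\Exp[U|U_s,W]\big\|^2,\\
v_W(s)&=\frac{s\,m_W(s)}{s-m_W(s)} .
\end{align*}
Linear estimation gives $m_W(s)\le v_0s/(v_0+s)$, and therefore $0\le v_W(s)\le v_0$. We omit the subscript when $W$ is constant.

\section{Outer Bound on Correlation with a Gaussian State}
\label{sec:outer}

The transmit power is
\begin{equation}
\label{eq:power}
\tfrac1n\Exp\|X\|^2=Q+v_0-\tfrac2n\Exp\langle S,U\rangle .
\end{equation}
We therefore need an upper bound on $\Exp\langle S,U\rangle$. The idea is to add noise to $U$ gradually and to couple it optimally with a Gaussian vector at each noise level. The best correlation grows quickly when the entropy is small. Since its final value is limited by the second moment, its initial value must be small.

For $s\ge0$, let $\rho(s)$ be the maximum of $\frac1n\Exp\langle G,U_s\rangle$ over all couplings of $U_s$ with $G\sim\calN(0,\bI)$. We use the following facts from optimal transport. Suppose that $V$ has a positive density $p$ on $\bbR^n$ and a finite second moment, and let $\gamma$ be the standard Gaussian density.
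\begin{itemize}
\item There is a convex $\psi:\bbR^n\to\bbR$ such that $\nabla\psi(V)$ has density $\gamma$, and this coupling maximizes the correlation \cite{Brenier,Villani}.
\item At almost every point, $\psi$ has a second-order Taylor expansion with a Hessian $\nabla^2\psi\succeq0$, and $p=\gamma(\nabla\psi)\det\nabla^2\psi$ \cite{McCann,Villani}.
\end{itemize}

\begin{lem}
\label{lem:flow}
For every $s>0$,
\[
\rho(s)-\rho(0)\ge\int_0^s\frac{dr}{2\sqrt{e(r)}} .
\]
\end{lem}
\begin{IEEEproof}
Adding independent noise to a coupling does not change its correlation. Hence $\rho$ is nondecreasing.

Fix $s>0$. The vector $U_s$ has a positive density $p_s$ and finite entropy. Let $\psi$ be the convex function above for $V=U_s$, and let $\psi^*$ be its Legendre transform. Then
\[
n\rho(s)=\Exp\psi(U_s)+\Exp\psi^*(G).
\]
Both terms are finite, because their sum is finite and each function has an affine minorant.

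Let $0<\delta<s$. By Jensen's inequality, $\Exp\psi(U_{s-\delta})$ is also finite. Since $\langle x,y\rangle\le\psi(x)+\psi^*(y)$, we have
\[
n\rho(s-\delta)\le\Exp\psi(U_{s-\delta})+\Exp\psi^*(G).
\]
Subtracting, we obtain
\[
n\big(\rho(s)-\rho(s-\delta)\big)\ge\int p_{s-\delta}(x)\Exp B_\delta(x,Z)\,dx,
\]
where
\[
B_\delta(x,z)=\psi(x+\sqrt\delta z)-\psi(x)-\sqrt\delta\langle\nabla\psi(x),z\rangle\ge0 .
\]
As $\delta\to0$, $p_{s-\delta}\to p_s$ pointwise, and $B_\delta(x,z)/\delta$ tends to $\frac12\langle z,\nabla^2\psi(x)z\rangle$ for almost every $x$. Fatou's lemma gives
\begin{equation}
\label{eq:dini}
\liminf_{\delta\to0}\frac{\rho(s)-\rho(s-\delta)}{\delta}\ge\frac1{2n}\Exp\tr\nabla^2\psi(U_s).
\end{equation}
Taking logarithms in the Jacobian equation,
\[
\Exp\log\det\nabla^2\psi(U_s)=h(G)-h(U_s)=-\tfrac n2\log e(s).
\]
By the arithmetic-geometric mean inequality and Jensen's inequality, the right side of (\ref{eq:dini}) is at least $1/(2\sqrt{e(s)})$. Finally, a nondecreasing function is differentiable almost everywhere, and its increment is at least the integral of its derivative.
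\end{IEEEproof}

This lemma leads to the following bound, which holds in every dimension.

\begin{thm}
\label{thm:corr}
Let $S\sim\calN(0,Q\bI)$ be independent of a finite-valued $W$. Let $U$ have finite second moment and depend arbitrarily on $(S,W)$. Then, for every $s>0$,
\begin{equation}
\label{eq:corr}
\frac1n\Exp\langle S,U\rangle\le\sqrt{Q(v_0+s)}-\frac12\int_0^s\sqrt{\frac{Q}{e_W(r)}}\,dr .
\end{equation}
\end{thm}
\begin{IEEEproof}
First, let $W$ be constant. The left side is at most $\sqrt Q\rho(0)$, and $\rho(s)\le\sqrt{v_0+s}$ by the Cauchy-Schwarz inequality. Thus (\ref{eq:corr}) follows from Lemma \ref{lem:flow}.

In general, $S$ keeps its law given $W=w$. We apply the constant case for each $w$ and average. The square root is concave, and $e_W(r)^{-1/2}$ is the geometric mean of the corresponding quantities for the individual $w$. Hence Jensen's inequality applies to both terms.
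\end{IEEEproof}

The bound (\ref{eq:corr}) involves $e_W$ at all noise levels, while a receiver gives information about only one level. The next two lemmas close this gap. We use two known results, both valid for any $U$ with finite second moment. The function $e(s)$ is concave \cite{Costa85}, and the derivative of $I(U;U_s)$ with respect to $1/s$ is $n\,m(s)/2$ \cite{GSV}.

\begin{lem}
\label{lem:tangent}
The function $v_W$ is nondecreasing, and
\begin{equation}
\label{eq:slope}
e_W'(s)=\frac{e_W(s)}{v_W(s)+s}\ge1 .
\end{equation}
Moreover, for all $r,s>0$,
\begin{equation}
\label{eq:tangent}
e_W(r)\le e_W'(s)\big(v_W(s)+r\big).
\end{equation}
\end{lem}
\begin{IEEEproof}
The function $e_W$ is a weighted geometric mean of positive concave functions, and is therefore concave. Write
\[
h(U_s|W)=I(U;U_s|W)+\tfrac n2\log(2\pi es).
\]
Differentiating gives $e_W'/e_W=(s-m_W)/s^2=1/(v_W+s)$. The same expression shows that $e_W(s)\ge s$, so concavity forces $e_W'\ge1$. The right side of (\ref{eq:tangent}) is the tangent to $e_W$ at $s$.

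Now let $r<s$. From (\ref{eq:tangent}) and $e_W'(s)\le e_W'(r)$,
\[
v_W(s)\ge\frac{e_W(r)}{e_W'(s)}-r\ge\frac{e_W(r)}{e_W'(r)}-r=v_W(r).
\]
\end{IEEEproof}

\begin{lem}
\label{lem:hull}
In the setting of Theorem \ref{thm:corr}, suppose that
\[
e_W(r)\le\frac{Q(v_k+r)}{p_k},\qquad r>0,\quad 0\le k\le K,
\]
where $v_k\ge0$, $0<p_k\le Q$ and $p_0=Q$. Let $\phi$ be the largest convex function on $[0,Q]$ with $\phi(0)\le0$ and $\phi(p_k)\le v_k$ for all $k$. Then
\begin{equation}
\label{eq:hull}
\frac1n\Exp\langle S,U\rangle\le\int_0^Q\sqrt{\phi'(p)}\,dp .
\end{equation}
\end{lem}
\begin{IEEEproof}
The function $\phi$ is piecewise linear and nondecreasing, with $\phi(0)=0$. Its Legendre transform can be computed from the vertices or from the slopes:
\[
\phi^*(t)=\max_k\,(tp_k-v_k)_+=\int_0^Q\big(t-\phi'(p)\big)_+\,dp .
\]
Let $t(r)=\min_k(v_k+r)/p_k$. Then $e_W(r)\le Q\,t(r)$ and $\phi^*(t(r))=r$ for all $r>0$.

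We substitute $r=\phi^*(t)$. The derivative $dr/dt$ is the length of the set $\{p:\phi'(p)<t\}$. By Fubini's theorem,
\begin{align*}
\frac12\int_0^s\frac{dr}{\sqrt{t(r)}}
&=\int_0^Q\Big(\sqrt{t(s)}-\sqrt{\phi'(p)}\Big)_+dp\\
&\ge\sqrt{Qs}-\int_0^Q\sqrt{\phi'(p)}\,dp,
\end{align*}
where we used $t(s)\ge s/Q$. We insert this in (\ref{eq:corr}) and let $s\to\infty$. Since $\sqrt{v_0+s}-\sqrt s\to0$, we obtain (\ref{eq:hull}).
\end{IEEEproof}

It is useful to compare this approach with the posterior-entropy bounds. Those bounds start from
\[
h(S|Y_k)\ge h(S)+h(Z_k)-h(Y_k),
\]
which replaces $h(Y_k|S)$ by $h(Z_k)$. This step ignores the uncertainty caused by layers intended for stronger receivers. Theorem \ref{thm:corr} does not use the posterior law of $S$ at all. It depends on the code only through the conditional law of $U$. In the next section, we show that it is tight for any number of layers.

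\section{Rate-Distortion Region of $K$-user Broadcast Channels}
\label{sec:region}

The region is described by two chains of parameters,
\begin{equation}
\label{eq:chains}
\begin{aligned}
&v_0\ge v_1\ge\cdots\ge v_K\ge v_{K+1}=0,\\
&Q=q_0\ge q_1\ge\cdots\ge q_K>q_{K+1}=0 .
\end{aligned}
\end{equation}
In the coding scheme, $v_k$ and $q_k$ are the variances of the modified state and of the state given the first $k$ layers. Put
\[
a_k=\sqrt{q_{k-1}-q_k},\qquad b_k=\sqrt{v_{k-1}-v_k}
\]
for $1\le k\le K+1$, and
\[
C_k=\frac12\log\frac{v_{k-1}+N_k}{v_k+N_k},\qquad I_k=\frac12\log\frac Q{q_k}
\]
for $1\le k\le K$. We consider the conditions
\begin{align}
\sum_{j=1}^kR_j&\le\sum_{j=1}^kC_j-I_k,&&1\le k\le K,\label{eq:R}\\
D_k&\ge\frac{v_kN_k}{v_k+N_k},&&1\le k\le K,\label{eq:D}\\
P&\ge\sum_{k=1}^{K+1}(a_k-b_k)^2 .\label{eq:P}
\end{align}
The sum in (\ref{eq:P}) equals $Q+v_0-2\sum_ka_kb_k$.

\subsection{Achievability}
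We use superposition coding with a likelihood encoder, and analyze it by soft covering as in \cite{Cuff,SCP}. Suppose that (\ref{eq:chains})--(\ref{eq:P}) hold. Since $\calR$ is closed, we may assume that every $C_k$ is positive and that (\ref{eq:R}) is strict. Indeed, a small increase of $v_0$ makes (\ref{eq:R}) strict, and a much smaller perturbation then makes the $v_k$ distinct. These changes affect (\ref{eq:D}) and (\ref{eq:P}) continuously. Fix $0<c_k<C_k$ such that (\ref{eq:R}) remains strict with $c_j$ in place of $C_j$.

\emph{Rate allocation.} Let $A_K=R_1+\cdots+R_K$ and
\[
A_{k-1}=\max\{R_1+\cdots+R_{k-1},\;A_k-c_k\}.
\]
Since $I_k$ is nondecreasing, downward induction gives
\begin{equation}
\label{eq:alloc}
A_k<c_1+\cdots+c_k-I_k,\qquad 1\le k\le K .
\end{equation}
It follows that $A_0=0$. Also, $0\le A_k-A_{k-1}\le c_k$.

We concatenate $M_1,\ldots,M_K$ in this order and cut the result into pieces $\mu_1,\ldots,\mu_K$ of rates $A_k-A_{k-1}$. The first $k$ pieces contain $M^k$. Layer $k$ carries $w_k=(\mu_k,l_k)$, where $l_k$ is an auxiliary index of rate $c_k-(A_k-A_{k-1})$. We ignore rounding, which does not affect the rates. By (\ref{eq:alloc}), for some $\epsilon>0$ the number $L_k$ of values of $(l_1,\ldots,l_k)$ satisfies
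\begin{equation}
\label{eq:L}
L_k\ge e^{n(I_k+2\epsilon)},\qquad 1\le k\le K.
\end{equation}

\emph{Codebook.} For each $k\le K$ and each path $(w_1,\ldots,w_k)$, draw an independent codeword $T_k(w_1,\ldots,w_k)\sim\calN(0,\bI)$. Consider a reference experiment in which all indices are independent and uniform, $T_{K+1}\sim\calN(0,\bI)$ is drawn independently, and
\begin{equation}
\label{eq:ref}
S=\sum_{k=1}^{K+1}a_kT_k,\qquad U=\sum_{k=1}^{K+1}b_kT_k .
\end{equation}
The actual transmitter observes $S$ and the messages. It draws $(l_1,\ldots,l_K,U)$ from their conditional law in the reference experiment, and sends $X=U-S$. Note that the indices of all layers are selected together.

\emph{Covering.} We show that the actual and reference experiments are close in total variation. Fix the messages. For a path $l=(l_1,\ldots,l_K)$, let $f_k(l,x)$ be the density of $\calN(\sum_{j\le k}a_jT_j,q_k\bI)$ relative to $\calN(0,Q\bI)$. Given the codebook, the reference law of $S$ has relative density
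\[
F(x)=\frac1{L_K}\sum_lf_K(l,x).
\]
For fixed $l$ and $x$, the sequence $f_1,\ldots,f_K$ is a martingale with mean one under the random codebook.

Let $\tilde F(x)$ be the same sum restricted to the paths for which $f_k(l,x)\le e^{n(I_k+\epsilon)}$ for all $k$. The mean of $F-\tilde F$, over the codebook and $x\sim\calN(0,Q\bI)$, is the reference probability that the selected path violates one of these conditions. This tends to zero by the law of large numbers, because $\log f_k$ is then a sum of $n$ i.i.d. terms with mean $I_k$.

Consider two paths that share exactly their first $k\ge1$ codewords. If $k<K$, their terms in $\tilde F(x)$ are independent given those codewords, and each has conditional mean at most $f_k\mathbf 1\{f_k\le e^{n(I_k+\epsilon)}\}$. Hence their product has mean at most $e^{n(I_k+\epsilon)}$. The same bound is immediate for $k=K$. Such pairs form a fraction at most $1/L_k$ of all pairs, and paths sharing no codeword are independent. From (\ref{eq:L}),
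\[
\Var\tilde F(x)\le\sum_{k=1}^K\frac{e^{n(I_k+\epsilon)}}{L_k}\le Ke^{-n\epsilon}.
\]
Since $\Exp F(x)=1$, it follows that $\Exp|F-1|\to0$. The two experiments use the same conditional law given the codebook, the messages and $S$. Therefore their total variation distance tends to zero.

\emph{Decoding and estimation.} Receiver $k$ decodes $w_1,\ldots,w_k$ successively. In the reference experiment, averaged over the codebook, step $j$ involves a Gaussian code of power $b_j^2$ in independent Gaussian noise of variance $v_j+N_k$. Since $N_k\le N_j$, its rate satisfies
\[
c_j<C_j\le\frac12\log\Big(1+\frac{b_j^2}{v_j+N_k}\Big).
\]
Thus the error probability tends to zero. With $V_k=\sum_{j\le k}b_jT_j$, the receiver sets
\[
\hat U_k=V_k+\frac{v_k}{v_k+N_k}(Y_k-V_k).
\]
By (\ref{eq:ref}) and the law of large numbers, $\frac1n\|U-\hat U_k\|^2$ and $\frac1n\|X\|^2$ converge in probability to the right sides of (\ref{eq:D}) and (\ref{eq:P}). Similarly, $\frac1n\|\hat U_k-Y_k\|^2$ converges to $N_k^2/(v_k+N_k)\le N_k$. All these statements carry over to the actual experiment.

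To obtain convergence in mean, let the transmitter send zero when $\|X\|^2>n(P+1)$. Let receiver $k$ output $Y_k$ when $\|\hat U_k-Y_k\|^2>2nN_k$. These events have vanishing probability. After this change, the power is bounded and
\[
\tfrac1n\|U-\hat U_k\|^2\le4N_k+\tfrac2n\|Z_k\|^2,
\]
which is uniformly integrable. The error probabilities, the excess power and the excess distortions all vanish on average over the codebook. Hence they vanish for some sequence of codebooks.

\subsection{Outer Bound}
Take an achievable tuple and $\epsilon>0$. Choose a code that meets the power and distortion constraints within $\epsilon$ and for which Fano's inequality gives $n(R_k-\epsilon)\le I(M_k;Y_k)$ for all $k$. We construct parameters from this code.

Let $v_0=\frac1n\Exp\|U\|^2$ and $p_0=Q$. For $1\le k\le K$, let
\[
v_k=v_{M^k}(N_k),\qquad p_k=\frac{Q}{e_{M^k}'(N_k)} .
\]
By (\ref{eq:slope}), $0<p_k\le Q$. Conditioning cannot increase the minimum mean-square error. Together with Lemma \ref{lem:tangent}, this gives
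\[
v_k\le v_{M^{k-1}}(N_k)\le v_{M^{k-1}}(N_{k-1})=v_{k-1}
\]
for $k\ge2$. We also have $v_1\le v_0$. Furthermore,
\begin{equation}
\label{eq:convD}
D_k+\epsilon\ge m_{M^k}(N_k)=\frac{v_kN_k}{v_k+N_k}.
\end{equation}

Define the lines $\ell_k(r)=Q(v_k+r)/p_k$. They satisfy
\begin{equation}
\label{eq:lines}
e_{M^K}(r)\le e_{M^k}(r)\le\ell_k(r),\qquad r>0 .
\end{equation}
The second inequality is (\ref{eq:tangent}) for $k\ge1$, with equality at $r=N_k$. For $k=0$, it is the Gaussian maximum entropy bound. Since the messages are independent,
\begin{align*}
R_k-\epsilon&\le\frac1nI(M_k;Y_k|M^{k-1})
=\frac12\log\frac{e_{M^{k-1}}(N_k)}{e_{M^k}(N_k)}\\
&\le\frac12\log\frac{\ell_{k-1}(N_k)}{\ell_k(N_k)}
=C_k-\frac12\log\frac{p_{k-1}}{p_k}.
\end{align*}
Summing these inequalities, we obtain
\begin{equation}
\label{eq:convR}
\sum_{j=1}^k(R_j-\epsilon)\le\sum_{j=1}^kC_j-\frac12\log\frac Q{p_k}.
\end{equation}

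The state is independent of $M^K$. By (\ref{eq:lines}), Lemma \ref{lem:hull} applies with $W=M^K$. However, the points $(p_k,v_k)$ need not lie on the hull $\phi$, and the $p_k$ need not be ordered. The next lemma shows that moving the points to the right corrects both problems.

\begin{lem}
\label{lem:move}
For $0\le k\le K$, let
\[
q_k=\max\{p\in[0,Q]:\phi(p)\le v_k\},
\]
and set $q_{K+1}=v_{K+1}=0$. Then (\ref{eq:chains}) holds, $q_k\ge p_k$ for $k\le K$, and
\[
\int_0^Q\sqrt{\phi'(p)}\,dp\le\sum_{k=1}^{K+1}a_kb_k .
\]
\end{lem}
\begin{IEEEproof}
Since $\phi(p_k)\le v_k$, we have $q_k\ge p_k>0$ and $q_0=Q$. The $q_k$ are nonincreasing because the $v_k$ are.

The function $\phi$ is continuous and nondecreasing, so $\phi(q_k)=\min\{v_k,\phi(Q)\}$ for $0\le k\le K+1$. Hence $\phi(q_{k-1})-\phi(q_k)\le b_k^2$. By the Cauchy-Schwarz inequality,
\[
\int_{q_k}^{q_{k-1}}\sqrt{\phi'(p)}\,dp\le a_k\sqrt{\phi(q_{k-1})-\phi(q_k)}\le a_kb_k .
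\]
Summing over $k$ proves the claim.
\end{IEEEproof}

From (\ref{eq:power}) and Lemmas \ref{lem:hull} and \ref{lem:move},
\[
P+\epsilon\ge Q+v_0-2\sum_{k=1}^{K+1}a_kb_k=\sum_{k=1}^{K+1}(a_k-b_k)^2 .
\]
Since $q_k\ge p_k$, the bound (\ref{eq:convR}) remains true with $q_k$ in place of $p_k$. Together with (\ref{eq:convD}), this shows that (\ref{eq:R})--(\ref{eq:P}) hold within $K\epsilon$.

The parameters stay in a compact set as $\epsilon\to0$. Indeed, $v_0\le(\sqrt Q+\sqrt{P+\epsilon})^2$, and (\ref{eq:convR}) then keeps $q_K$ away from zero. Any limit point satisfies (\ref{eq:chains})--(\ref{eq:P}). The same compactness argument covers limits of achievable tuples.

\subsection{Rate-Distortion Region}
The two preceding subsections together prove our main result.

\begin{thm}
\label{thm:main}
Consider the channel (\ref{eq:channel}) with any $K\ge1$, $Q>0$ and $N_1\ge\cdots\ge N_K>0$. A tuple $(P,R_1,\ldots,R_K,D_1,\ldots,D_K)$ belongs to $\calR$ if and only if there are $v_0\ge\cdots\ge v_K\ge0$ and $Q=q_0\ge\cdots\ge q_K>0$ such that, for all $1\le k\le K$,
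\begin{align*}
\sum_{j=1}^kR_j&\le\frac12\log\bigg(\frac{q_k}{Q}\prod_{j=1}^k\frac{v_{j-1}+N_j}{v_j+N_j}\bigg),\\
D_k&\ge\frac{v_kN_k}{v_k+N_k},
\end{align*}
and
\begin{align*}
P\ge{}&\sum_{j=1}^{K}\big(\sqrt{v_{j-1}-v_j}-\sqrt{q_{j-1}-q_j}\big)^2\\
&+\big(\sqrt{v_K}-\sqrt{q_K}\big)^2 .
\end{align*}
\end{thm}

When there are no messages, only one parameter is left to optimize. Let $d_k=N_kD_k/(N_k-D_k)$ if $D_k<N_k$, and let $d_k=\infty$ otherwise. Put $N_{K+1}=0$.

\begin{cor}
\label{cor:wits}
In the asymptotic Witsenhausen problem with $K$ observers, the least power that achieves $D_1,\ldots,D_K$ is
\begin{multline}
\label{eq:wits}
\min_{v_0\ge0}\Big\{\big(\sqrt Q-\sqrt{v_0+N_1}\big)^2-N_1\\
+2\sum_{k=1}^K\sqrt{q_k}\big(\sqrt{v_k+N_k}-\sqrt{v_k+N_{k+1}}\big)\Big\},
\end{multline}
where
\[
v_k=\min\{v_0,d_1,\ldots,d_k\},\qquad q_k=Q\prod_{j=1}^k\frac{v_j+N_j}{v_{j-1}+N_j}.
\]
No strategy of any finite length that meets these distortions uses less power.
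\end{cor}
\begin{IEEEproof}
These parameters satisfy (\ref{eq:R}) at zero rates, and they satisfy (\ref{eq:D}). For $k\le K$, the relation $q_k/(v_k+N_k)=q_{k-1}/(v_{k-1}+N_k)$ gives
\[
a_kb_k=\sqrt{q_{k-1}(v_{k-1}+N_k)}-\sqrt{q_k(v_k+N_k)} .
\]
Also, $a_{K+1}b_{K+1}=\sqrt{q_Kv_K}$. Hence the right side of (\ref{eq:P}) equals the expression in braces, which proves achievability.

Conversely, take any strategy meeting the distortions and let $v_0=\frac1n\Exp\|U\|^2$. Lemma \ref{lem:tangent} gives $v(r)\le v_k$ for $r\le N_k$. By (\ref{eq:slope}), the ratio $e(r)/(v_k+r)$ is then nondecreasing on $(0,N_k]$. Starting from $e(N_1)\le v_0+N_1$, induction on $k$ gives
\[
e(r)\le Q(v_k+r)/q_k,\qquad 0<r\le N_k .
\]
We apply Theorem \ref{thm:corr} with $s=N_1$ and use the $k$th of these bounds on $(N_{k+1},N_k]$. With (\ref{eq:power}), this shows that the power is at least the expression in braces. That expression is continuous in $v_0$ and tends to infinity with $v_0$, so the minimum exists and the bound passes to limits.
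\end{IEEEproof}

\begin{rem}
The region is not the intersection of the single-receiver regions. Let $(N_1,N_2)=(4,1)$, $(D_1,D_2)=(2,1/5)$ and $Q\to\infty$. At the minimizer of (\ref{eq:wits}), $(v_0+N_1)/Q\to1$, so that $q_1\to8$ and $q_2\to2$. The least power tends to
\[
12-3\sqrt{10}-\sqrt2\approx1.099 .
\]
Serving either receiver alone requires only $0.686$ or $0.382$. A single layer with $v_1=v_2=1/4$, decoded by both receivers, requires $2.438$.
\end{rem}

\begin{rem}
A receiver with $R_k=0$ imposes only a mean-square error constraint. Thus Theorem \ref{thm:main} also gives the capacity of the dirty-paper channel under any number of such constraints at other noise levels. The state-free version of this question is treated in \cite{BS}.
\end{rem}

\section{Conclusion}
\label{sec:conclude}
We bounded the correlation between a Gaussian state and its modification by an integral of entropy powers along the heat flow. For the $K$-user Gaussian broadcast channel with information embedding, this bound reduces to a planar convex hull and is met by layered dirty-paper coding. This determines the full tradeoff among power, private rates and distortions. The characterization is asymptotic in the block length. At a fixed length, including Witsenhausen's original scalar problem, Corollary \ref{cor:wits} provides only a lower bound.

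\end{document}
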